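# The Fernández–Procacci criterion without trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained, one-page proof of the Fernández–Procacci convergence criterion for the cluster expansion of an abstract polymer model. Sorting connected graphs by their distance layers turns the expansion exactly into a sum over sequences of independent sets. A one-line induction bounds this sum. The proof starts from the definition of the Ursell functions, works directly in infinite volume, and uses no result from the theory of cluster expansions.

## 1. The theorem

Let $\mathcal P$ be a countable set of *polymers* with a symmetric and reflexive *incompatibility* relation $\nsim$. Put
$$N(x)=\{y\in\mathcal P: y\nsim x\},\qquad N(I)=\bigcup_{x\in I}N(x).$$
These sets may be infinite. A set $I\subseteq\mathcal P$ is *independent* if it is finite and no two distinct elements of it are incompatible. For $\mu\in[0,\infty)^{\mathcal P}$ and $S\subseteq\mathcal P$, write
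$$\mu^I=\prod_{y\in I}\mu_y,\qquad \Xi_S(\mu)=\sum_{I\subseteq S\text{ independent}}\mu^I\ \in[1,\infty].$$

Given polymers $x_0,\dots,x_n$, let $G$ be the simple graph on $\{0,\dots,n\}$ in which $i\ne j$ are adjacent when $x_i\nsim x_j$. The *Ursell function* is
$$\phi^T(x_0,\dots,x_n)=\sum_{H}(-1)^{|E(H)|},\tag{1}$$
where $H$ runs over the connected spanning subgraphs of $G$. For $\rho\in[0,\infty)^{\mathcal P}$, the *pinned cluster expansion* is
$$\Pi_x(\rho)=\sum_{n\ge0}\frac1{n!}\sum_{(x_1,\dots,x_n)\in\mathcal P^n}|\phi^T(x,x_1,\dots,x_n)|\,\rho_{x_1}\cdots\rho_{x_n}.\tag{2}$$
Its $n=0$ term is $1$.

**Theorem 1** (Fernández–Procacci [FP, Theorem 1]). *Let $\rho,\mu\in[0,\infty)^{\mathcal P}$. Suppose that for every $x\in\mathcal P$ the sum $\Xi_{N(x)}(\mu)$ is finite and*
$$\rho_x\,\Xi_{N(x)}(\mu)\le\mu_x.\tag{3}$$
*Then $\Pi_x(\rho)\le\Xi_{N(x)}(\mu)$ for every $x$. In particular, $\Pi_x(\rho)$ converges and $\rho_x\Pi_x(\rho)\le\mu_x$.*

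Finiteness of $\Xi_{N(x)}(\mu)$ is implicit in [FP]. It only excludes the expression $0\cdot\infty$ in (3).

## 2. Known proofs, and what is new

Theorem 1 improves the criteria of Kotecký–Preiss [KP] and Dobrushin [Do]. Further refinements of the criterion appear in [Te] and [JK]. I know three routes to the theorem itself.

1. **Trees.** Fernández and Procacci [FP] use Penrose's partition scheme [Pe] to write $|\phi^T|$ as a number of trees. They relax the constraints on these trees, pass from labelled to planar trees, and generate the planar trees by iterating a nonlinear map.

2. **Induction on the volume.** The simplest published proof I know is Fialho's [Fi], based on an argument of Harvey and Vondrák [HV]. An induction with telescoping products of partition-function ratios gives
$$\Xi_\Lambda(-\rho)/\Xi_{\Lambda\setminus\{x\}}(-\rho)\ge 1/(1+\mu_x)$$
for finite $\Lambda\ni x$. This is a statement about polynomials. To reach the series (2), one needs an infinite-volume limit and three further results:
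   - Mayer's theorem, which identifies (1) with the coefficients of $\log\Xi_\Lambda$;
   - the alternating-sign property of $\phi^T$;
   - an analytic theorem turning positivity at negative activities into convergence (see [SS, Theorem 2.10]).

3. **Kirkwood–Salsburg equations.** Jansen and Kolesnikov [JK, Theorem 2.1 and Corollary 2.3] work with more general interactions. They extend $\phi^T$ to a hierarchy of signed sums over graphs with many roots. They prove a comparison theorem for the associated Kirkwood–Salsburg operator and then exhibit a supersolution.

**What is new here is the proof.** It goes from definition (1) to an exact positive formula for (2) using only the binomial expansion of $(1-1)^m$, and then bounds that formula by one induction. It needs no trees, partition-function ratios or multi-rooted graphs. It also needs none of the three results listed under route 2, and it yields the alternating-sign property as a by-product. Section 3 is the entire proof.

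The ingredients have precedents. Distance layers are the first stage of Penrose's construction, which goes on to choose a parent for each vertex. The simplification comes from never making that choice. The chains below are the stable set sequences of Kolipaka and Szegedy [KS], or equivalently Cartier–Foata normal forms [CF]. For finite $\mathcal P$, formula (5) could also be deduced from their generating function together with Mayer's theorem. Estimates like that of Step 3 are used in the algorithmic Lovász local lemma, for instance by Kolmogorov [Ko, Appendix A], and submultiplicativity of $\Xi$ is used in [HV] and [Fi]. To my knowledge, the direct derivation of (5) from (1), and the resulting proof of Theorem 1, have not appeared before.

## 3. Proof of Theorem 1

A *chain from* $S\subseteq\mathcal P$ is a sequence $(I_1,\dots,I_k)$ of nonempty independent sets, of length $k\ge0$, such that
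$$I_1\subseteq S,\qquad I_2\subseteq N(I_1),\qquad\dots,\qquad I_k\subseteq N(I_{k-1}).$$
Its *weight* is $\rho^{I_1}\cdots\rho^{I_k}$. The empty chain has weight $1$. All infinite sums below have nonnegative terms, so they may be rearranged freely.

### Step 1. Sort the graphs by distance from the root

Fix $x_0=x,x_1,\dots,x_n$, and let $G$ be as in (1). Let $L_0=\{0\},L_1,\dots,L_k$ be an ordered partition of $\{0,\dots,n\}$ into nonempty *layers*. A spanning subgraph $H$ of $G$ is connected, with $L_t$ as its set of vertices at distance $t$ from $0$ for every $t$, exactly when its edge set consists of:

- an arbitrary subset of the edges of $G$ that lie inside layers; and
- for each vertex $v\neq0$, a nonempty subset of the edges of $G$ joining $v$ to the preceding layer.

These choices concern disjoint sets of edges, so the sum of $(-1)^{|E(H)|}$ over such $H$ factorizes. For any finite set $E$,
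$$\sum_{A\subseteq E}(-1)^{|A|}=\mathbf 1[E=\emptyset],\qquad \sum_{\emptyset\ne A\subseteq E}(-1)^{|A|}=-\mathbf 1[E\ne\emptyset].$$
Call the partition *good* if no edge of $G$ lies inside a layer and every $v\ne0$ has a $G$-neighbour in the preceding layer. A good partition thus contributes $(-1)^n$ to (1), and any other partition contributes $0$. Hence
$$\phi^T(x,x_1,\dots,x_n)=(-1)^n\,\#\{\text{good partitions}\}.\tag{4}$$

### Step 2. Forget the labels

Given a tuple $(x_1,\dots,x_n)$ and a good partition, put $I_t=\{x_i:i\in L_t\}$. Then $(I_1,\dots,I_k)$ is a chain from $N(x)$. Every polymer is incompatible with itself, so no polymer is repeated within a layer. The chain therefore has $\sum_t|I_t|=n$ and weight $\rho_{x_1}\cdots\rho_{x_n}$.

Conversely, a chain from $N(x)$ with $\sum_t|I_t|=n$ arises from exactly $n!$ pairs (tuple, good partition). There is one pair for each way of numbering its $n$ entries $(t,y)$, $y\in I_t$, by $1,\dots,n$. This cancels the factor $1/n!$ in (2), and we obtain
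$$\boxed{\ \Pi_x(\rho)=\sum_{\text{chains }(I_1,\dots,I_k)\text{ from }N(x)}\rho^{I_1}\cdots\rho^{I_k}.\ }\tag{5}$$

### Step 3. Sum the chains

Splitting an independent set $J\subseteq A\cup B$ into $J\cap A$ and $J\setminus A$ shows that $\Xi_{A\cup B}(\mu)\le\Xi_A(\mu)\,\Xi_B(\mu)$. So (3) gives, for every independent $I$,
$$\rho^I\,\Xi_{N(I)}(\mu)\le\prod_{y\in I}\rho_y\,\Xi_{N(y)}(\mu)\le\mu^I.\tag{6}$$

Let $F_m(S)$ be the total weight of the chains from $S$ of length at most $m$. We claim that $F_m(S)\le\Xi_S(\mu)$ for every $S$. This holds for $m=0$, since $F_0(S)=1$. If it holds for $m$, then splitting off the first set of a chain and using (6) gives
$$F_{m+1}(S)=\sum_{I}\rho^I F_m(N(I))\le\sum_{I}\rho^I\,\Xi_{N(I)}(\mu)\le\sum_{I}\mu^I=\Xi_S(\mu).$$
Here $I$ runs over the independent subsets of $S$, and $I=\emptyset$ accounts for the empty chain.

Take $S=N(x)$ and let $m\to\infty$. By (5), $\Pi_x(\rho)\le\Xi_{N(x)}(\mu)$. ∎

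## 4. The strengthened form

Fernández and Procacci also give a version with iterated bounds [FP, Theorem 4]. It follows by applying Theorem 1 at a fixed point.

Let $\varphi_x(\nu)$ be any one of the four functions
$$\exp\Big(\sum_{y\in N(x)}\nu_y\Big)\ \ge\ \prod_{y\in N(x)}(1+\nu_y)\ \ge\ \nu_x+\prod_{y\in N(x)\setminus\{x\}}(1+\nu_y)\ \ge\ \Xi_{N(x)}(\nu).\tag{7}$$
They give, in order, the Kotecký–Preiss, Dobrushin, improved Dobrushin and Fernández–Procacci conditions. The last inequality holds because an independent subset of $N(x)$ either equals $\{x\}$ or avoids $x$. Define $T(\nu)_x=\rho_x\varphi_x(\nu)$, and read inequalities between vectors coordinatewise.

**Corollary 2.** *Let $\rho,\mu\in[0,\infty)^{\mathcal P}$, with every $\varphi_x(\mu)$ finite and $T(\mu)\le\mu$. Then $T^n(\rho)$ increases to a fixed point $\rho^*$ of $T$, and for every $n\geq 0$,*
$$\big(\rho_x\Pi_x(\rho)\big)_{x\in\mathcal P}\le\rho^*\le T^{n+1}(\mu)\le T^n(\mu)\le\mu.$$

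*Proof.* The map $T$ is order preserving, and $T(\nu)\ge\rho$ for all $\nu\ge0$. In particular, $\rho\le T(\rho)$ and $\rho\le T(\mu)\le\mu$. Thus $T^n(\rho)$ increases, $T^n(\mu)$ decreases, and $T^n(\rho)\le T^n(\mu)$. The limit $\rho^*=\lim_n T^n(\rho)$ therefore lies below every $T^n(\mu)$.

Each $\varphi_x$ is a power series with nonnegative coefficients, so monotone convergence gives $T(\rho^*)=\rho^*$. By (7), the hypothesis of Theorem 1 holds with $\rho^*$ in place of $\mu$. Hence $\rho_x\Pi_x(\rho)\le\rho_x^*$. ∎

The usual consequence for complex activities is also immediate. If $\Lambda\subseteq\mathcal P$ is finite and $|z_y|\le\rho_y$ for all $y$, then $1/n!\le1/(n-1)!$ gives
$$\sum_{n\ge1}\frac1{n!}\sum_{(x_1,\dots,x_n)\in\Lambda^n}\big|\phi^T(x_1,\dots,x_n)\,z_{x_1}\cdots z_{x_n}\big|\le\sum_{x\in\Lambda}\rho_x\Pi_x(\rho)\le\sum_{x\in\Lambda}\mu_x.$$
So the Mayer series converges absolutely and uniformly on this closed polydisc.

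## 5. The same proof for repulsive interactions

This section is not needed for the results above. It shows that the brevity of the proof does not depend on discreteness or on hard cores. The same three steps give the extension of Theorem 1 due to Faris [Fa] and Jansen [Ja].

Let $(X,\lambda)$ be a $\sigma$-finite measure space. Let $\zeta:X^2\to[0,1]$ be symmetric and measurable, and let $\rho,\mu:X\to[0,\infty)$ be measurable. Put
$$\phi^T(x_0,\dots,x_n)=\sum_H\prod_{ij\in E(H)}\big(-\zeta(x_i,x_j)\big),$$
where $H$ runs over all connected graphs on $\{0,\dots,n\}$. Define $\Pi_x(\rho)$ by (2), with the inner sum replaced by integration against $\lambda^n$.

For a tuple $Y=(y_1,\dots,y_n)$ and a function $g$ on $X$, write
$$g^Y=\prod_i g(y_i),\qquad b(Y)=\prod_{i<j}\big(1-\zeta(y_i,y_j)\big),\qquad s_Y(u)=1-\prod_i\big(1-\zeta(y_i,u)\big).$$
In particular, $s_x=\zeta(x,\cdot)$. Abbreviate $\sum_{n\ge0}\frac1{n!}\int_{X^n}d\lambda^n$ by $\int dY$. For measurable $s\ge0$, put
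$$Z(s)=\int b(Y)\,(s\mu)^Y\,dY.$$

**Theorem 3.** *If $Z(s_x)<\infty$ and $\rho(x)Z(s_x)\le\mu(x)$ for all $x$, then $\Pi_x(\rho)\le Z(s_x)$ for all $x$.*

*Proof.* As in Step 1, an ordered partition whose layers carry the tuples $Y_0=(x),Y_1,\dots,Y_k$ contributes
$$(-1)^n\prod_{t=1}^k b(Y_t)\,(s_{Y_{t-1}})^{Y_t}$$
to $\phi^T$. There are $n!/(n_1!\cdots n_k!)$ partitions with layer sizes $n_1,\dots,n_k$, and all give the same integral. Hence $\Pi_x(\rho)=\lim_mF_m(s_x)$, where
$$F_0=1,\qquad F_{m+1}(s)=\int b(Y)\,(s\rho)^Y\,F_m(s_Y)\,dY.$$

Next, $Z(s+s')\le Z(s)Z(s')$. To see this, expand $(s+s')^Y$ over the splittings of $Y$ into complementary subtuples $Y',Y''$. Then use $b(Y)\le b(Y')b(Y'')$ and $\binom na/n!=1/(a!\,(n-a)!)$.

Since $Z$ is increasing and $s_Y\le\sum_i s_{y_i}$, the hypothesis gives $\rho^YZ(s_Y)\le\mu^Y$. The induction of Step 3 now yields $F_m(s)\le Z(s)$ for all $m$ and $s$. ∎

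## References

These are cited for credit and comparison only. No proof above depends on them.

- [CF] P. Cartier and D. Foata, *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Mathematics 85, Springer, 1969.
- [Do] R. L. Dobrushin, Estimates of semi-invariants for the Ising model at low temperatures, *Amer. Math. Soc. Transl. Ser. 2* 177 (1996).
- [Fa] W. G. Faris, A connected graph identity and convergence of cluster expansions, *J. Math. Phys.* 49 (2008).
- [Fi] P. M. S. Fialho, Abstract polymer gas. A simple inductive proof of the Fernández–Procacci criterion, arXiv:2001.00652.
- [FP] R. Fernández and A. Procacci, Cluster expansion for abstract polymer models. New bounds from an old approach, *Comm. Math. Phys.* 274 (2007); arXiv:math-ph/0605041.
- [HV] N. J. A. Harvey and J. Vondrák, Short proofs for generalizations of the Lovász Local Lemma: Shearer's condition and cluster expansion, arXiv:1711.06797. The argument first appeared in Section 5.7 of arXiv:1504.02044.
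- [Ja] S. Jansen, Cluster expansions for Gibbs point processes, arXiv:1807.10725.
- [JK] S. Jansen and L. Kolesnikov, Cluster expansions: necessary and sufficient convergence conditions, arXiv:2112.13134.
- [Ko] V. Kolmogorov, Commutativity in the algorithmic Lovász local lemma, arXiv:1506.08547.
- [KP] R. Kotecký and D. Preiss, Cluster expansion for abstract polymer models, *Comm. Math. Phys.* 103 (1986).
- [KS] K. Kolipaka and M. Szegedy, Moser and Tardos meet Lovász, *Proc. 43rd ACM STOC*, 2011.
- [Pe] O. Penrose, Convergence of fugacity expansions for classical systems, in *Statistical Mechanics: Foundations and Applications*, Benjamin, 1967.
- [SS] A. D. Scott and A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma, *J. Stat. Phys.* 118 (2005).
- [Te] C. Temmel, Sufficient conditions for uniform bounds in abstract polymer systems and explorative partition schemes, arXiv:1209.4035.
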